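# Exact long-time tails of spin polarization in disordered two-dimensional systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin relaxation in a two-dimensional electron gas whose spin-orbit field points along a fixed axis. For the kinetic equation with frozen disorder we prove the leading long-time asymptotics at arbitrary disorder strength, spin-orbit coupling and classical magnetic field. If the local density of states is uniform, the polarization has a $1/t^2$ tail. Its exact amplitude is set by the spectrum of dc potential fluctuations at the wave vector of the spin helix. Fluctuations of the density of states change the law to $1/t$, again with an exact amplitude. For weak disorder and slow precession, a magnetic field reverses the sign of the $1/t^2$ tail twice, at $\omega_c\tau=\sqrt2\mp1$.

---

An electron diffusing in a static two-dimensional (2D) medium keeps returning to impurities it has already met. The disorder-averaged Boltzmann equation ignores these returns. They give the velocity correlation function a $1/t^2$ tail [1,2] and the ac conductivity a zero-frequency anomaly [3].

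Returns also modify Dyakonov-Perel spin relaxation [4]. In symmetric [110] quantum wells [5], and in [100] wells with equal Rashba and Dresselhaus couplings [6], the spin precesses about a fixed axis with frequency $qv_x$. A closed path then restores its direction. Lyubinskiy and Kachorovskii [7] found that the transverse polarization acquires the tail

$$S(t)\simeq\frac{n\sigma_{tr}^2\,\tau\tau_S}{4\pi t^2}.\tag{1}$$

Here $n$ is the impurity concentration, $\sigma_{tr}$ and $\tau$ are the transport cross-section and time, $\tau_S=1/Dq^2$, and $D$ is the diffusion coefficient. Equation (1) is of second order in the disorder fluctuations and assumes $ql\ll1$, where $l$ is the mean free path. These authors obtained the same power for a smooth potential and concluded that it does not depend on the type of disorder.

Later work found a different spin tail, carried by collisionless cyclotron orbits [8]. For density waves, a tail proportional to the return probability, $1/t$ in 2D, was obtained at lowest order in disorder in Refs. [9,10]. An approximate propagator for porous media leads to the same power [11]. We know of no result that fixes these finite-wave-vector amplitudes beyond perturbation theory, or proves that higher orders leave the exponents unchanged.

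In this paper we do both, for a kinetic equation with bounded local disorder of any strength. We find which property of the disorder selects $1/t$ or $1/t^2$. We then show that Eq. (1) extends to a lower bound at strong disorder, and that a magnetic field can reverse its sign.

Let $s=s_x-is_y$ be the transverse spin part of the occupation number. It depends on $\mathbf r$ and on the direction $\theta$ of the Fermi velocity $\mathbf v$, and obeys

$$\begin{gathered}\nu(\mathbf r)\,\partial_ts+As+iqv_xs=0,\qquad A=\mathbf v\cdot\nabla+\omega_c\partial_\theta+C,\\ Cs(\theta)=\int\frac{d\theta'}{2\pi}\,w(\mathbf r;\theta,\theta')\,[s(\theta)-s(\theta')].\end{gathered}\tag{2}$$

Here $\omega_c$ is the cyclotron frequency, and Zeeman splitting is omitted. The factor $\nu$ is the relative local density of states. An electron crosses a region of larger $\nu$ more slowly, while its spin still turns by $q\,dx$. Equation (1) was derived from Eq. (2) with $\nu=1$, $\omega_c=0$ and $w$ proportional to the local impurity density.

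The impurities form a Poisson process of concentration $n$. We let $\nu(\mathbf r)$ and $w(\mathbf r;\theta,\theta')$ be arbitrary measurable functions of the impurities within a distance $d$ of $\mathbf r$, covariant under translations and rotations. The kernel $w$ is symmetric and is unchanged when both velocities are reversed. Both $\nu$ and $w$ lie between positive constants, whose ratio may be arbitrarily large.

Write $\langle\cdot\rangle$ for the disorder average, $P$ for the angular average, $Q=1-P$ and $\bar\nu=\langle\nu\rangle$. The polarization is $S(t)=\langle\nu Ps\rangle/\bar\nu$, with $s=1$ at $t=0$. As in Refs. [6,7], the substitution $f=e^{iqx}s$ removes the precession. It gives $(\nu\partial_t+A)f=0$ with the initial value $e_q=e^{iqx}$.

Let $G_\lambda=(\lambda\nu+A)^{-1}$ for $\lambda>0$. Its transpose $\tilde G_\lambda$ has both streaming terms reversed, and a tilde will always refer to this reversed problem. Define

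$$\chi_j=-G_\lambda v_j,\quad\tilde\chi_j=\tilde G_\lambda v_j,\quad\sigma=-\lim_{\lambda\to0}\langle Pv_x\chi_x\rangle,\quad D=\sigma/\bar\nu.\tag{3}$$

For $\lambda\to0$, $P\chi_j$ is the fluctuation of the electrochemical potential in a dc state with unit mean gradient along $j$. The same quantity in the opposite magnetic field is $P\tilde\chi_j$. We need the two spectra

$$\begin{aligned}W_\nu(q)&=\int d^2r\,e^{iqx}\,\mathrm{Cov}[\nu(\mathbf r),\nu(0)],\\ W_\chi(q)&=\lim_{\lambda\to0}\sum_j\int d^2r\,e^{iqx}\,\mathrm{Cov}[P\tilde\chi_j(\mathbf r),P\chi_j(0)].\end{aligned}\tag{4}$$

We shall prove that $D$ exists and is positive, and that for every $q\ne0$ and every $\omega_c$

$$\boxed{S(t)=\frac{W_\nu(q)}{4\pi\bar\nu^2Dt}+o(t^{-1}).}\tag{5}$$

If $\nu$ is uniform, then $W_\chi(q)$ exists and

$$\boxed{S(t)=\frac{W_\chi(q)}{8\pi D^2t^2}+o(t^{-2}).}\tag{6}$$

The proof uses ideas from stochastic homogenization. These are Meyers' gain of integrability [12], its combination with concentration inequalities [13], and the description of fluctuations through the response to a local change of the medium [14].

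We quote two probabilistic results. Cut the plane into unit squares, and let $X^{(z)}$ be the value of a random variable $X$ after the impurities in square $z$ are resampled. For $m\ge2$ [15],

$$\langle|X-\langle X\rangle|^m\rangle\le c_m\Big\langle\Big(\sum_z|X^{(z)}-X|^2\Big)^{m/2}\Big\rangle.\tag{7}$$

Next, let $X^y$ be the value after an impurity is added at $y$, and put $\delta_yX=X^y-X$. For square-integrable variables with square-integrable differences [16],

$$\mathrm{Cov}[X,X']=n\int d^2y\,\langle\delta_yX\,\mathcal M\,\delta_yX'\rangle.\tag{8}$$

The operator $\mathcal M$ keeps each impurity with probability $\zeta$, adds fresh ones with concentration $(1-\zeta)n$, and averages over these operations and over $\zeta\in[0,1]$. It is self-adjoint, commutes with translations and does not increase moments. It also satisfies $\langle X^*\mathcal MX\rangle\ge|\langle X\rangle|^2$.

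We choose units in which $|\mathbf v|=1$, $w\le1$ and $\nu\le1$, with $\nu=1$ in the uniform case. Set $\kappa=1/2$ for the proof of Eq. (5) and $\kappa=0$ for that of Eq. (6). The sign $\lesssim$ hides constants independent of $\lambda\le1$. We write $(f,f')=\int d^2r\,P(ff')$, and $\|\cdot\|_p$ is the $L^p$ norm over positions and angles. For a field that is stationary, or is $e_q$ times a stationary field, we put $\|f\|_*^2=\langle P|f|^2\rangle$. Every estimate below also holds for the reversed problem.

The first step is a deterministic estimate. Put $Jf=(\sqrt\lambda f,\,Qf)$ and $g=(\lambda+\mathbf v\cdot\nabla+\omega_c\partial_\theta+Q)^{-1}$. Then

$$\lambda\nu+A=g^{-1}-J^\dagger BJ,\qquad B=\mathrm{diag}(1-\nu,\;Q-C).\tag{9}$$

On $L^2$ we have $\|B\|<1$, by the lower bounds on $\nu$ and $w$. The operator $K=JgJ^\dagger$ has norm at most one, because $\mathrm{Re}\,g^{-1}=J^\dagger J$.

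Both operators are also bounded on every $L^p$, $1<p<\infty$, uniformly in $\lambda$. For $B$ this is clear. For $K$, introduce $b=(1+\lambda+\mathbf v\cdot\nabla+\omega_c\partial_\theta)^{-1}$, which averages along free orbits and contracts every $L^p$. The operator $h=PbP$ is a convolution with a positive, radial, integrable kernel that decays exponentially. Its symbol is smooth, with $1-h(k)\asymp\min(1,\lambda+k^2)$, and

$$g=b+bP(1-h)^{-1}Pb.$$

Split $(1-h)^{-1}$ with a smooth cutoff in $k$. By Wiener's lemma, the part supported away from $k=0$ is the transform of a finite measure. The bound is uniform because $h$ is continuous in $\lambda\in[0,1]$. In the other part we use $(1+\lambda)QbP=-Qb\,\mathbf v\cdot\nabla P$ and its transpose. Each of the factors $JbP$ and $PbJ^\dagger$ then supplies $\sqrt\lambda$ or a component of $\mathbf k$. The resulting multipliers satisfy Mikhlin's condition uniformly in $\lambda$.

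Riesz-Thorin interpolation now gives $p>2$ for which $\|K\|\,\|B\|$ on $L^p$ stays below a constant smaller than one. We fix this $p$ and set $\alpha=1/2-1/p$.

Consider the weights $\eta=\exp(\pm c\sqrt\lambda\,|\mathbf r|)$. Conjugation by $\eta$ subtracts $\mathbf v\cdot\nabla\ln\eta$ from $A$. Since $P\mathbf vP=0$, this term has the form $J^\dagger B'J$ with $\|B'\|=O(c)$. For small $c$ the Neumann series for $[1-K(B+B')]^{-1}$ converges. In both $L^2$ and $L^p$ we therefore have

$$\|\eta JG_\lambda F\|\lesssim\|Jg\,\eta F\|,\qquad\|\eta JG_\lambda J^\dagger F\|\lesssim\|\eta F\|.\tag{10}$$

Let $[f]_y$ be the $L^p$ norm over the disk $|\mathbf r-y|\le d+2$ and all angles. Put $N_m(f)=\langle[f]_0^m\rangle^{1/m}$ for $m\ge p$. Apply Eq. (10), with the decaying weight, to the sources $v_j=J^\dagger(0,v_j)$ and $\lambda F=J^\dagger(\sqrt\lambda F,0)$. Stationarity, Minkowski's inequality and $\int\eta^p\asymp1/\lambda$ give

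$$N_p(Q\chi_j)\lesssim1,\qquad N_m(\lambda QG_\lambda F)\lesssim\lambda^\alpha N_m(F).\tag{11}$$

The second step bounds the moments of $u_\lambda=G_\lambda\nu e_q$, the Laplace transform of $f$. The maximum principle gives $|\lambda u_\lambda|\le1$. Suppose that a local change $\delta\nu$, $\delta C$ of the medium turns $u$ into $u'$. For a test function $\phi$,

$$(\phi,u'-u)=\big(\psi,\ \delta\nu\,(e_q-\lambda u')-\delta C\,u'\big),\qquad\psi=\tilde G_\lambda\phi.\tag{12}$$

Take a fixed normalized Gaussian $\phi(\mathbf r)$ and the growing weight $\eta$. By Eq. (10),

$$\|\eta J\psi\|_2^2\lesssim\int d^2k\,|\widehat{\eta\phi}|^2\frac{h}{1-h}\lesssim\ln(2/\lambda).$$

When square $z$ is resampled, the right side of Eq. (12) is bounded by a constant times $\lambda^{-\kappa}+[Qu']_z$ times the $L^2$ norm of $J\psi$ near $z$. Put $M(\lambda)=\lambda^{-\kappa}+N_m(Qu_\lambda)$. Bounding a supremum by a sum, we get

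$$\Big\langle\sup_z\eta(z)^{-m}\big(\lambda^{-\kappa}+[Qu^{(z)}]_z\big)^m\Big\rangle\lesssim M^m/\lambda.$$

Thus Eq. (7) bounds the $L^m$ norm of $(\phi,u)-\langle(\phi,u)\rangle$ by a constant times $\lambda^{-2/m}M$.

To recover $u$ itself, we use an identity that holds for any function:

$$(1-h_0)Pu=Pb_0\,[(Q-C)u+Au].\tag{13}$$

Here $b_0$ and $h_0$ are taken at $\lambda=0$. Since $Au_\lambda=\nu(e_q-\lambda u_\lambda)$, the right side has $N_m\lesssim M$. Averaging Eq. (13) gives $|\langle Pu\rangle|\lesssim M$, because $h_0(q)\ne1$.

The ratio $(1-\hat\phi)/(1-h_0)$ is smooth at $k=0$, so by Wiener's lemma it is the transform of a finite measure. Hence $N_m(Pu-\phi*Pu)\lesssim M$. Altogether, $N_m(u_\lambda)\lesssim\lambda^{-2/m}M(\lambda)$.

Now use $u_\lambda-u_{\lambda'}=(\lambda'-\lambda)G_\lambda\nu u_{\lambda'}$ and Eq. (11). For $m>4/\alpha$ and $\lambda\le\lambda'\le2\lambda$,

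$$N_m(Qu_\lambda-Qu_{\lambda'})\lesssim\lambda^{\alpha/2}M(\lambda').\tag{14}$$

We iterate over dyadic $\lambda$, using the convergence of $\sum_i2^{-i\alpha/2}$. For $\kappa=0$ this shows that $M$ is bounded and that $Qu_\lambda$ has a limit $Y$. For $\kappa=1/2$ it gives $N_m(Qu_\lambda)\lesssim\lambda^{(\alpha-1)/2}$. Thus, in every $N_m$,

$$Qu_\lambda\to Y\quad(\kappa=0);\qquad\sqrt\lambda\,Qu_\lambda\to0,\quad\lambda u_\lambda\to0\quad(\kappa=\tfrac12).\tag{15}$$

The same holds near an added impurity. Indeed, Mecke's formula [16] reads $n\int d^2y\,\langle F^y(y)\rangle=\langle\sum_iF(\mathbf r_i)\rangle$. With Hölder's inequality, it bounds each moment near an added impurity by any higher moment in the original medium.

The third step is the response to a long wave. Write $G_\lambda e^{i\mathbf k\cdot\mathbf r}=e^{i\mathbf k\cdot\mathbf r}\Psi$ with stationary $\Psi$. Split $\Psi=\Psi_0+\Psi'$, where $\Psi_0=\langle P\Psi\rangle$. Projection on the orthogonal complement of the constants, denoted by $\perp$, gives

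$$(\lambda\nu+A+i\mathbf k\cdot\mathbf v)^\perp\Psi'=-\Psi_0\,J^\dagger\big(\sqrt\lambda\,(\nu-\bar\nu),\ i\mathbf k\cdot\mathbf v\big).$$

The decomposition (9) survives this projection, and the corresponding operator $K^\perp$ is again a contraction.

On fields of zero disorder mean, $K^\perp$ is the multiplier $K(\mathbf k'+\mathbf k)$, where $\mathbf k'$ is the spectral variable of translations. By ergodicity the point $\mathbf k'=0$ carries no weight. For $\mathbf k'\ne0$ the multiplier converges as $\mathbf k,\lambda\to0$, and its entries containing $\sqrt\lambda$ vanish. On nonrandom functions, $K^\perp$ tends to $\mathrm{diag}\big(0,(1+\omega_c\partial_\theta)^{-1}Q\big)$.

Hence $K^\perp$ converges strongly to an operator $\mathrm{diag}(0,K_0)$. Since the Neumann series converges uniformly,

$$J\Psi'=\Psi_0\big[(0,ik_j\Phi_j)+o(\sqrt\lambda+k)\big],\qquad\Phi_j=-[1-K_0(Q-C)]^{-1}K_0v_j,$$

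in the norm $\|\cdot\|_*$. By isotropy $\langle P\chi_j\rangle=0$, so the same argument gives $Q\chi_j\to\Phi_j$. Equation (11) then shows that $N_p(\Phi_j)<\infty$.

The energy identity gives $\sigma\ge(\inf w)\|\Phi_x\|_*^2$, which is positive because $K_0v_x\ne0$. Finally, projection on the constants reads

$$\lambda\bar\nu\Psi_0+\lambda\langle\nu P\Psi'\rangle+i\mathbf k\cdot\langle P\mathbf v\Psi'\rangle=1.$$

The symmetric part of $-\langle Pv_i\Phi_j\rangle$ is $\sigma\delta_{ij}$, and so

$$J\Psi=\frac{(\sqrt\lambda,\ ik_j\Phi_j)+o(\sqrt\lambda+k)}{\lambda\bar\nu+\sigma k^2}.\tag{16}$$

The reversed problem has the same $\sigma$, with $\tilde\Phi_j=\lim Q\tilde\chi_j$ in place of $\Phi_j$.

The fourth step finds the long-wave fluctuations of $u_\lambda$. Let $\phi_\varepsilon$ have the Fourier transform $\exp(-\beta k^2/\varepsilon^2)$, and put $\lambda=a\varepsilon^2$. We let $\varepsilon\to0$ at fixed $a>0$ and $0<\beta\le1$. Define

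$$X_a=(\phi_\varepsilon,u_\lambda),\qquad\psi=\tilde G_\lambda\phi_\varepsilon,\qquad\bar\psi=(\lambda\bar\nu-\sigma\Delta)^{-1}\phi_\varepsilon.$$

The mean of $X_a$ is negligible, being at most $\lambda^{-1}\exp(-\beta q^2/\varepsilon^2)$. Equation (16) and Plancherel's theorem give

$$\Big\langle\big\|J\psi-(\sqrt\lambda\,\bar\psi,\ \tilde\Phi_j\partial_j\bar\psi)\big\|_2^2\Big\rangle\to0.\tag{17}$$

The limit may be taken under the $\mathbf k$ integral because $\|J\Psi\|_*\lesssim\lambda^{-1/2}$.

With the growing weight, Eq. (10) gives $\|\eta J\psi\|_p\lesssim\varepsilon^{2\alpha}$. By Hölder's inequality, any stationary $Z_y\ge0$ therefore satisfies

$$\Big\langle\int d^2y\,[J\psi]_y^2\,Z_y^2\Big\rangle\lesssim\langle Z^{1/\alpha}\rangle^{2\alpha}.\tag{18}$$

Now apply Eq. (12) to an added impurity. For $\kappa=0$, Eqs. (15) and (18) allow us to replace $Qu^y$ by $Y^y$. They also allow us to discard the points where $[Y^y]_y$ exceeds a large constant, with an error that is uniformly small.

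At the remaining points we use Eq. (17) and replace $\nabla\bar\psi(\mathbf r)$ by $\nabla\bar\psi(y)$, at a cost $O(\varepsilon)$. The cutoff can then be removed because $N_p(\tilde\Phi_j)<\infty$. For $\kappa=1/2$, Eqs. (15) and (18) eliminate both terms containing $u^y$. The result is

$$\begin{aligned}\delta_yX_a&\simeq\xi_j(y)\,\partial_j\bar\psi(y),\qquad\xi_j(y)=-(\tilde\Phi_j,\delta_yC\,Y^y)&&(\kappa=0),\\ \varepsilon\,\delta_yX_a&\simeq(e_q,\delta_y\nu)\,\varepsilon\bar\psi(y)&&(\kappa=\tfrac12).\end{aligned}\tag{19}$$

The errors vanish in the norm $(\int d^2y\,\langle|\cdot|^2\rangle)^{1/2}$. The random factors are $e_q(y)$ times stationary fields.

To identify $\xi_j$, use the resolvent identity

$$(e_q,\delta_y\tilde\chi_j)=-(\tilde\chi_j,\delta_yC\,u_\lambda^y).$$

The left side converges absolutely, by Eq. (10). The right side tends to $\xi_j(y)$ in mean square, by Eqs. (11), (15) and the convergence $Q\tilde\chi_j\to\tilde\Phi_j$. Likewise $(e_q,\delta_y\chi_j)\to\tilde\xi_j(y)$. Inserting Eq. (8) into Eq. (4), we find that the limit defining $W_\chi$ exists, and that

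$$W_\chi=n\sum_j\langle\tilde\xi_j^*\mathcal M\xi_j\rangle,\qquad W_\nu=n\big\langle(e_q,\delta_y\nu)^*\mathcal M(e_q,\delta_y\nu)\big\rangle.\tag{20}$$

Since $\bar\psi$ is radial, Eqs. (8), (19) and (20) give

$$\varepsilon^{4\kappa}\langle\tilde X_a^*X_{a'}\rangle\to\int\frac{d^2k}{(2\pi)^2}\,\frac{c(k)\,e^{-2\beta k^2}}{(a+Dk^2)(a'+Dk^2)}.\tag{21}$$

Here $c(k)=W_\chi k^2/2$ for $\kappa=0$, and $c(k)=W_\nu/\bar\nu^2$ for $\kappa=1/2$. The same equations show that $\varepsilon^{4\kappa}\langle|X_a|^2\rangle$ is bounded.

The fifth step removes the smoothing. Introduce the scalar product $\langle f|f'\rangle=\langle\nu Pf^*f'\rangle/\bar\nu$ and the resolvent $R_z=(z+A/\nu)^{-1}=G_z\nu$. For $\mathrm{Re}\,z>0$ its norm is at most $1/\mathrm{Re}\,z$, and $\langle e_q|R_ze_q\rangle$ is the Laplace transform of $S$.

Put $\lambda=\varepsilon^2$, take three distinct positive numbers $a_i$, and set

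$$U=R_{a_2\lambda}R_{a_3\lambda}e_q,\qquad V=R_{a_1\lambda}U.$$

By partial fractions, $Z=(\phi_\varepsilon,V)$ is $\lambda^{-2}$ times a fixed linear combination of the $X_{a_i}$. The identity $R_{a\lambda}=[1+(1-a)\lambda R_{a\lambda}]R_\lambda$ shows that $\|U\|_*\asymp\|R_\lambda^2e_q\|_*$ and $\|V\|_*\asymp\|R_\lambda^3e_q\|_*$.

From $AV=\nu(U-a_1\lambda V)$ and the energy identity we get $\|AV\|_*\lesssim\|U\|_*$ and $\|QV\|_*\lesssim\|U\|_*/\varepsilon$. Apply Eq. (13) to $V$. The symbol of $Pb_0Q$ is $O(\min(1,k))$, while $1-\hat\phi_\varepsilon\le\min(1,\beta k^2/\varepsilon^2)$. Therefore

$$\|V-\phi_\varepsilon*PV\|_*\lesssim(\sqrt\beta+\varepsilon)\,\lambda^{-1}\|R_\lambda^2e_q\|_*,\tag{22}$$

with a constant independent of $\beta$.

Let $\mathcal V(\lambda)=\lambda^{2+\kappa}\|R_\lambda^3e_q\|_*$, which is bounded for $\lambda$ away from zero. Since $R_\lambda^2=2\int_\lambda^\infty R_{\lambda'}^3\,d\lambda'$, Eq. (22) and the bound on $X_a$ give

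$$\mathcal V(\lambda)\lesssim\mathrm{const}(\beta)+(\sqrt\beta+\varepsilon)\sup_{\lambda'\ge\lambda}\mathcal V(\lambda').$$

Taking $\beta$ small proves that $\mathcal V$ is bounded.

It follows that $\langle\tilde V|V\rangle$ and $\langle\nu(0)\tilde Z^*Z\rangle/\bar\nu$ differ by $O\big((\sqrt\beta+\varepsilon)\lambda^{-4-2\kappa}\big)$. In the latter average, $\nu(0)$ may be replaced by $\bar\nu$. Indeed, by Eq. (8) the covariance of $\nu(0)$ with $\tilde Z^*Z$ involves $\delta_yZ$ and $\delta_y\tilde Z$ only for $|y|\le d$. By Eq. (19), this disk contributes $o(\lambda^{-4-2\kappa})$.

We now use Eq. (21) and let $\varepsilon\to0$, then $\beta\to0$, and finally $a_i\to1$. The last limit is uniform in $\lambda$, by the resolvent identity and the bound on $\mathcal V$. For $H(z)=\langle e_q|R_z^6e_q\rangle$ we obtain

$$H(\lambda)=\int\frac{d^2k}{(2\pi)^2}\,\frac{c(k)}{(\lambda+Dk^2)^6}+o(\lambda^{-4-2\kappa}).\tag{23}$$

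The last step is the return to real time. Since $S(t)$ need not be monotonic, we must control $H$ at complex $z$. Let $f=R_zF$ with $\mathrm{Re}\,z>0$. The energy identity gives $\|Qf\|_*^2\lesssim\|f\|_*\|F\|_*$. Put $\rho=Pf$, $\mathbf j=P\mathbf vf$ and $\Pi=P(\mathbf v\mathbf v-\tfrac12)f$. These moments obey

$$z\nu\rho+\nabla\cdot\mathbf j=\nu PF,\qquad z\nu\mathbf j+\tfrac12\nabla\rho+\nabla\cdot\Pi=\nu P\mathbf vF+O(Qf).$$

Take the scalar product of the second equation with the longitudinal part of $\mathbf j$. The gradient of this part has the same norm as $\nabla\cdot\mathbf j$, which is given by the first equation. Both $\mathbf j$ and $\Pi$ are bounded by $Qf$, so

$$|z|\,\|\rho\|_*^2\lesssim(1+|z|)\|Qf\|_*^2+|z|\,\|\rho\|_*\|Qf\|_*+\|f\|_*\|F\|_*.$$

Consequently

$$\|R_z\|\lesssim1+1/|z|.\tag{24}$$

By a Neumann series, this bound extends to a region $\mathrm{Re}\,z>-c'\min(1,|z|)$ with $c'>0$.

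In that region $R_z=[1+(|z|-z)R_z]R_{|z|}$, so the bound on $\mathcal V$ gives $|H|\lesssim|z|^{-4-2\kappa}$ for $|z|\le1$. At large $|z|$ we have $H=O(|z|^{-2})$, because $Ae_q$ and $\tilde Ae_q$ are bounded. By Vitali's theorem, Eq. (23) therefore holds for $z\to0$ in a sector wider than the right half-plane.

The function $5!\,H$ is the Laplace transform of $t^5S(t)$. We invert it along an arc of radius $1/t$, two rays entering the left half-plane, and their vertical continuations. The vertical parts are exponentially small. On the rest of the contour, dominated convergence in the variable $zt$ gives

$$S(t)=\int\frac{d^2k}{(2\pi)^2}\,c(k)\,e^{-Dk^2t}+o(t^{2\kappa-2}).\tag{25}$$

The Gaussian integral yields Eqs. (5) and (6), which completes the proof.

Let us now evaluate the amplitude in Eq. (6). At small $q$, Eq. (16) gives

$$Y=\frac{i}{\sigma q}\,e_q\,[\Phi_x+o(1)].\tag{26}$$

Consider first weak disorder, $C=[1+\gamma(\mathbf r)]C_0$. Here $C_0$ is nonrandom, $C_0\mathbf v=\mathbf v/\tau$, and $\gamma$ has zero mean and spectrum $W_\gamma(q)$. To lowest order in $\gamma$, the fields $\Phi$ and $Y$ in Eqs. (19) and (20) take their values in the uniform medium.

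At $\omega_c=0$ we have $\tilde\Phi_j=\tau v_j$. The continuity equation gives $Pv_xY=e_q/iq$, and reflection symmetry gives $Pv_yY=0$. Hence $W_\chi=W_\gamma(q)/q^2$ for *every* $ql$. Uncorrelated impurities correspond to $W_\gamma=1/n$. With $D=l^2/2\tau$ and $l=1/n\sigma_{tr}$, Eq. (6) then reduces to Eq. (1). That formula thus holds even when the spin turns many times between collisions.

In a magnetic field, $\Phi_j=-(\tau^{-1}+\omega_c\partial_\theta)^{-1}v_j$. For $ql\ll1$, Eqs. (20) and (26) give

$$W_\chi=\frac{W_\gamma\,(T^2)_{xx}}{(\sigma q\tau)^2},\qquad T_{ij}=Pv_i(\tau^{-1}+\omega_c\partial_\theta)^{-2}v_j.$$

The eigenvalues of $T$ are $\tfrac12(\tau^{-1}\pm i\omega_c)^{-2}$, and $\sigma=\tfrac12\mathrm{Re}(\tau^{-1}+i\omega_c)^{-1}$. Therefore $W_\chi=W_\gamma q^{-2}\cos(4\arctan\omega_c\tau)$. In terms of the zero-field diffusion coefficient $D_0$,

$$S(t)\simeq\frac{W_\gamma(q)}{8\pi D_0^2q^2t^2}\,\big[1-6(\omega_c\tau)^2+(\omega_c\tau)^4\big].\tag{27}$$

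For $\sqrt2-1<\omega_c\tau<\sqrt2+1$, the surviving polarization is *opposite* to the initial one. The reason is that fluctuations of the dissipative and Hall conductivities contribute with opposite signs. Field-induced sign changes have been seen in simulations of velocity correlations in the Lorentz gas [17].

At $\omega_c=0$ we can also bound the amplitude for strong disorder. Velocity reversal gives $P\tilde\chi_j=P\chi_j$, so $\tilde\xi_j=\xi_j$. Equation (20) then gives $W_\chi\ge n|\langle\xi_x\rangle|^2$. By Eq. (26), $\sigma q\,|\langle\xi_x\rangle|$ tends to $|\langle(\tilde\Phi_x,\delta_0C\,\Phi_x^0)\rangle|$ as $q\to0$.

This last average is $d\sigma/dn$. To see this, differentiate Eq. (3) at fixed $\lambda$, using $\partial_n\langle X\rangle=\int d^2y\,\langle\delta_yX\rangle$ [16]. The result is $\langle(\tilde\chi_x,\delta_0C\,\chi_x^0)\rangle$, which converges as $\lambda\to0$ and is locally bounded in $n$ by Eq. (11). So, for almost every $n$,

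$$\liminf_{q\to0}\ \lim_{t\to\infty}\frac{t^2S(t)}{\tau_S}\ \ge\ \frac{n}{8\pi D}\Big(\frac{d\ln D}{dn}\Big)^2.\tag{28}$$

For $D\propto1/n$ the right side is the coefficient in Eq. (1). Written through the true $D(n)$, that coefficient is a lower bound at any disorder strength. In particular, the tail is strictly positive at small $q$ wherever $dD/dn\ne0$.

Next we compare the two laws. The covariance of $\nu$ has compact support, so $W_\nu(q)$ is an entire function. Unless $\nu$ is uniform, it vanishes only at isolated $q$. The $1/t^2$ law is therefore not universal: it requires that disorder leave the equilibrium density unmodulated at the wave vector $q$. When such a modulation is present, Eq. (5) gives the all-orders amplitude for the mechanism of Refs. [9–11].

Equating Eqs. (5) and (27) at zero field suggests a crossover at $t\sim\tau_S\bar\nu^2W_\gamma/W_\nu$. For dilute scatterers that deplete an area of order $d^2$, this time is of order $\tau_Sl^2/d^2$. This is only an estimate, since the proof gives no rate for the remainders.

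Finally, we note the limits of the result. It concerns Eq. (2) with bounded coefficients, so point scatterers are covered only as a formal limit. It does not treat deterministic motion among hard disks or in a smooth potential. Inelastic scattering, quantum interference and spin-orbit fields of variable direction are also left out.

In conclusion, we have proved the long-time law of spin relaxation for a fixed-axis spin-orbit field, to all orders in the disorder. Fluctuations of the density of states give the $1/t$ tail of Eq. (5). In their absence the tail is $1/t^2$, with the amplitude in Eq. (6) determined by dc transport quantities. A classical magnetic field can reverse its sign.

---

[1] M. H. Ernst and A. Weyland, Phys. Lett. A **34**, 39 (1971).

[2] M. H. Ernst, J. Machta, J. R. Dorfman, and H. van Beijeren, J. Stat. Phys. **34**, 477 (1984).

[3] J. Wilke, A. D. Mirlin, D. G. Polyakov, F. Evers, and P. Wölfle, Phys. Rev. B **61**, 13774 (2000).

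[4] M. I. Dyakonov and V. I. Perel, Sov. Phys. Solid State **13**, 3023 (1972).

[5] M. I. Dyakonov and V. Yu. Kachorovskii, Sov. Phys. Semicond. **20**, 110 (1986).

[6] J. Schliemann, J. C. Egues, and D. Loss, Phys. Rev. Lett. **90**, 146801 (2003); B. A. Bernevig, J. Orenstein, and S.-C. Zhang, Phys. Rev. Lett. **97**, 236601 (2006).

[7] I. S. Lyubinskiy and V. Yu. Kachorovskii, Phys. Rev. B **73**, 041301 (2006); cond-mat/0507171.

[8] M. M. Glazov and E. Ya. Sherman, Europhys. Lett. **76**, 102 (2006).

[9] P. Pöpperl, I. V. Gornyi, and A. D. Mirlin, Phys. Rev. B **106**, 094201 (2022); arXiv:2202.01485.

[10] B. Kim, M. Fuchs, and V. Krakoviack, J. Stat. Mech. (2020) 023301; arXiv:1909.09386.

[11] P. P. Mitra, P. N. Sen, L. M. Schwartz, and P. Le Doussal, Phys. Rev. Lett. **68**, 3555 (1992).

[12] N. G. Meyers, Ann. Scuola Norm. Sup. Pisa **17**, 189 (1963).

[13] A. Gloria, S. Neukamm, and F. Otto, Invent. Math. **199**, 455 (2015).

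[14] M. Duerinckx, A. Gloria, and F. Otto, Commun. Math. Phys. **377**, 259 (2020); arXiv:1602.01717.

[15] S. Boucheron, O. Bousquet, G. Lugosi, and P. Massart, Ann. Probab. **33**, 514 (2005), Theorem 2. Equation (7) follows by Jensen's inequality and martingale convergence.

[16] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 4, 19 and 20.

[17] A. Kuzmany and H. Spohn, Phys. Rev. E **57**, 5544 (1998); cond-mat/9710282.
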